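\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\vq}{\boldsymbol{q}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vone}{\boldsymbol{1}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\tvq}{\widetilde{\vq}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}

\title{Markov-Modulated JSQ in Heavy Traffic Without a Load Condition:\\ An Exact Criterion and Optimal Rates}
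\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Join-the-Shortest-Queue (JSQ) routing to heterogeneous servers, with arrival and service rates driven by a countable Markov chain. Hurtado-Lange and Grosof proved an exponential heavy-traffic limit for this system. They assume a load condition in every modulating state and three moment conditions, and their error bound at load $1-\eps$ is at best $O(\sqrt\eps)$. We prove four results. (i) State space collapse needs no load condition and no moment condition. (ii) The exponential limit holds if and only if two conditions on a single cycle of the chain are met. (iii) The Wasserstein and Kolmogorov errors are $O(\E[\tau^2\min\{1,\eps\tau\}])$, where $\tau$ is the cycle length. For every chain with $\E\tau^2<\infty$ the Wasserstein bound is attained by some choice of rates, and for finite chains both errors are exactly of order $\eps$. (iv) After rescaling, the bound is uniform as the modulation is slowed down.
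\end{abstract}

\section{Introduction}

Under heavy load, a system of parallel servers with Join-the-Shortest-Queue (JSQ) routing usually behaves like one pooled server. The queues stay nearly equal, which is called State Space Collapse (SSC), and their common length is nearly exponential. With constant rates this is classical \cite{FS,ES,HM}. It is less clear what happens when demand and server speeds vary. JSQ acts only at arrivals, so during a quiet period a fast server can empty its queue while the others remain congested.

Hurtado-Lange and Grosof \cite{HG} studied this question for $n$ servers modulated by a Markov chain, with arrival rate $\lambda_i$ and service rates $\mu_{i1},\dots,\mu_{in}$ in state $i$. They exclude such quiet periods by the \emph{SSC load condition}
\begin{equation}\label{eq:load}
\lambda_i>\sum_j\mu_{ij}-n\min_j\mu_{ij}\qquad\text{for every state } i.
\end{equation}
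They also assume moments of order greater than one for the solutions of three Poisson equations. Under these hypotheses, they show that the queue lengths at load $1-\eps$, multiplied by $\eps$, converge to a common exponential variable. The error in the Laplace transform is $O(\epsilon^{\min\{1/2,\,\eta/(1+\eta)\}})$, where $1+\eta$ is the moment assumed for the first solution. Their simulations suggest that the limit can survive without \eqref{eq:load}, and they ask why, and in what generality.

We answer this question and sharpen the error bound. Our contributions are as follows.
\begin{enumerate}
\item SSC holds for every positive recurrent modulating chain, and the exponential limit has a necessary and sufficient condition (Theorem~\ref{thm:limit}).
\item In the limit theorem of \cite{HG}, one can delete \eqref{eq:load} and two of the moment conditions, and weaken the third to a first moment (Corollary~\ref{cor:suff}). Finite chains need no hypothesis.
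\item If the return time of the chain has $2+\eta$ moments, the error is $O(\eps^{\min\{1,\eta\}})$. This holds for the whole queue-length vector, in the Wasserstein and Kolmogorov distances. We give a matching Wasserstein lower bound for every such chain (Theorem~\ref{thm:rate}).
\item The relative error stays bounded at this order, however much the chain is slowed down (Theorem~\ref{thm:slow}).
\item SSC does not imply resource pooling. There is a system whose pooled version has an exponential limit, while the scaled JSQ queues are not even tight (Section~\ref{sec:examples}).
\end{enumerate}

Section~\ref{sec:prior} reviews related work, Section~\ref{sec:model} states the results, and Section~\ref{sec:roadmap} outlines the method. The proofs are in Sections~\ref{sec:cycles}--\ref{sec:rate}, with supporting arguments in the appendices. Section~\ref{sec:examples} gives two examples and Section~\ref{sec:conclusion} concludes.

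\section{Prior Work}\label{sec:prior}

\subsection{JSQ and heavy-traffic error bounds}

Foschini and Salz \cite{FS} obtained the diffusion approximation of JSQ. We use three steady-state tools developed later: the drift of the imbalance norm, due to Eryilmaz and Srikant \cite{ES}; the transform method of Hurtado-Lange and Maguluri \cite{HM}; and Stein's method for the exponential law, in the form used by Gaunt and Walton \cite{GW} and Zhou and Shroff \cite{ZS}.

In all three, the main error term is a product of unused service and queue imbalance. H\"older's inequality bounds it, but loses a factor. For discrete-time JSQ with i.i.d.\ input, Hurtado-Lange, Varma and Maguluri \cite{HVM} reduced the resulting error in the mean queue length to $O(\log(1/\eps))$. Our estimate of this term has no logarithmic loss.

\subsection{Markov-modulated queues}

Single-server queues with finite modulation are treated in \cite{FF,Dim,GHH}, and an input-queued switch with Markovian arrivals in \cite{MM}. More recently, Curtis, Grosof and Iravani \cite{CGI} proved an exponential limit for a queue driven by a light-tailed countable phase process. Kalimulina \cite{Kal} studied shortest-of-$d$ routing with many servers and fast modulation. The closest work is \cite{HG}, from which we take the model and the value of the limiting mean. Table~\ref{tab} compares the results.

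\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Hurtado-Lange and Grosof \cite{HG} & This paper\\
\midrule
SSC & Under \eqref{eq:load} & Always\\
Exponential limit & Under \eqref{eq:load} and three moment conditions & Exact criterion\\
Error metric & Laplace transform of one queue & Wasserstein, Kolmogorov\\
Error for finite chains & $O(\sqrt\eps)$, under \eqref{eq:load} & $\Theta(\eps)$, always\\
\bottomrule
\end{tabular}
\caption{Results for Markov-modulated JSQ.}\label{tab}
\end{table}

\subsection{Regenerative processes}

Tail conditions of the form $x^2\Pb(\,\cdot>x)\to0$ govern the functional central limit theorem for cumulative processes, as shown by Glynn and Whitt \cite{GlW}. For one server, the queue length at regeneration times is the maximum of a perturbed random walk. Diffusion approximations for such maxima are studied by Araman and Glynn \cite{AG}.

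\section{Model and Main Results}\label{sec:model}

Let $Z$ be an irreducible, nonexplosive, positive recurrent continuous-time Markov chain on a countable set $\cZ$ with at least two states. It has transition rates $\alpha_{ii'}$ and stationary law $\pi$. We write $\pi(f)=\sum_i\pi_if(i)$.

There are $n\ge1$ queues. When $Z=i$, jobs arrive at rate $\lambda_i^{(\eps)}\in[0,\lambda_{\max}]$ and join a shortest queue, with ties broken uniformly. If queue $j$ is nonempty, it completes jobs at rate $\mu_{ij}\in[0,\mu_{\max}]$. Put
\[
\mu_{i\Sigma}=\sum_j\mu_{ij},\qquad \mu_j=\sum_i\pi_i\mu_{ij},\qquad \mu_\Sigma=\sum_j\mu_j .
\]
We assume $\mu_{\min}=\min_j\mu_j>0$, which is necessary for stability. For $0\le\eps\le\eps_0$ the arrival rates satisfy
\[
\pi(\lambda^{(\eps)})=(1-\eps)\mu_\Sigma,\qquad \sup_i|\lambda_i^{(\eps)}-\lambda_i^{(0)}|\le K\eps .
\]
This includes the affine dependence on $\eps$ used in \cite{HG}. Throughout, $\eps_0$ is decreased when necessary, and $c,C$ denote positive constants that do not depend on $\eps$.

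For $0<\eps\le\eps_0$ the system has a unique stationary law (Section~\ref{sec:cycles}). Let $\tvq$ be the stationary queue-length vector. For any vector $\vq$, put $\vq_\perp=\vq-(\sum_jq_j/n)\vone$, and let $\|\cdot\|$ be the Euclidean norm.

Fix any state $0\in\cZ$ and start $Z$ there. Let $\tau$ be the first time that $Z$ jumps into $0$, and call $[0,\tau]$ a \emph{cycle}. Define
\[
h(i)=\mu_{i\Sigma}-\lambda_i^{(0)},\qquad \xi(t)=\int_0^th(Z(s))\,ds,\qquad \xi=\xi(\tau).
\]
Let $N$ be the number of jobs present at time $\tau$ when the system starts empty and $\eps=0$. If $\E\xi^2<\infty$, put
\[
k^*=\frac{\E\xi^2}{2\E\tau},\qquad m=1+\frac{k^*}{\mu_\Sigma},
\]
and let $\Upsilon$ be exponential with mean $m/n$.

\subsection{The limit}

\begin{theorem}\label{thm:limit}
The vectors $\tvq_\perp$, $0<\eps\le\eps_0$, are tight. Moreover, the following are equivalent, with limits in distribution taken as $\eps\downarrow0$.
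\begin{enumerate}
\item[(a)] $\eps\tq_1$ converges in distribution to a random variable with finite mean.
\item[(b)] $\E\xi^2<\infty$, and $x^2\,\Pb(N>x)\to0$ as $x\to\infty$.
\item[(c)] $\E\xi^2<\infty$, and $\eps\tvq\Longrightarrow\Upsilon\vone$.
\end{enumerate}
\end{theorem}

The first condition in (b) says that the net input of a cycle has finite variance. The second says that a single cycle rarely creates a backlog on the heavy-traffic scale. Both can often be checked from $Z$ alone. Recall that $V_f$ solves the \emph{Poisson equation} for $f$ if $\sum_{i'\ne i}\alpha_{ii'}(V_f(i')-V_f(i))=\pi(f)-f(i)$ for all $i$.

\begin{corollary}\label{cor:suff}
We have $\eps\tvq\Longrightarrow\Upsilon\vone$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\E\xi^2<\infty$ and $x^2\,\Pb(\sup_{t\le\tau}|\xi(t)|>x)\to0$. This holds whenever $\E\tau^2<\infty$.
\item[(ii)] The total jump rates of $Z$ are bounded, and the Poisson equation for $h$ has a solution with $\pi(|V_h|)<\infty$. In this case $k^*=\pi(hV_h)$.
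\end{enumerate}
\end{corollary}

Part (ii) contains the limit statement of \cite[Theorem 1]{HG}, whose proof also uses bounded jump rates, and it identifies $k^*$ with the constant found there. The corollary is proved in Appendix~\ref{app:poisson}.

\subsection{The rate of convergence}

For random vectors in $\bR^n$, let $d_W$ be the supremum of the differences in expectation over $1$-Lipschitz test functions. Let $d_K$ be the supremum distance between the joint distribution functions. Define
\[
\omega(\eps)=\E\big[\tau^2\min\{1,\eps\tau\}\big].
\]

\begin{theorem}\label{thm:rate}
Suppose $\E\tau^2<\infty$, so that $\omega(\eps)\to0$. For $0<\eps\le\eps_0$:
\begin{enumerate}
\item[(i)] $d_W(\eps\tvq,\Upsilon\vone)+d_K(\eps\tvq,\Upsilon\vone)\le C\omega(\eps)$.
\item[(ii)] Each of the two distances is at least $c\eps$.
\item[(iii)] If $\mu_{ij}=\ind{i=0}$ and $\lambda_i^{(\eps)}=(1-\eps)n\pi_0$, then $d_W(\eps\tvq,\Upsilon\vone)\ge c\,\omega(\eps)$.
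\end{enumerate}
\end{theorem}

In particular, if $\E\tau^{2+\eta}<\infty$ with $\eta>0$, then for all $j$ and $s>0$,
\[
\E e^{-s\eps\tq_j}=\frac1{1+\frac sn\big(1+\frac{k^*}{\mu_\Sigma}\big)}+O\big(\eps^{\min\{1,\eta\}}\big),
\qquad
\eps\,\E\tq_j=\frac mn+O\big(\eps^{\min\{1,\eta\}}\big).
\]
The condition $\E\tau^{2+\eta}<\infty$ is equivalent to a $(1+\eta)$-moment for the Poisson solution of the indicator of one state (Lemma~\ref{lem:equiv}). It is thus of the same order as the moment condition of \cite{HG}, but concerns a different function, and it is not implied by the hypotheses of \cite{HG}. Some such change is unavoidable in Theorem~\ref{thm:rate}: without \eqref{eq:load}, the moment conditions of \cite{HG} allow arbitrarily slow convergence (Section~\ref{sec:examples}).

The two theorems also classify modulating chains. \emph{The exponential limit holds for all choices of rates if and only if $\E\tau^2<\infty$. It holds with Wasserstein error $O(\eps)$ for all choices of rates if and only if $\E\tau^3<\infty$.} Indeed, for the rates in (iii), $\xi+n\pi_0\tau$ is an exponential variable, and $\omega(\eps)/\eps\uparrow\E\tau^3$ as $\eps\downarrow0$.

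The simulations in \cite[Section 7.3]{HG} show the imbalance growing as $Z$ is slowed down, while the predicted mean remains accurate. The next theorem proves that this accuracy is general.

\begin{theorem}\label{thm:slow}
Suppose $\E\tau^2<\infty$ and $k^*>0$. For $0<\kappa\le1$, let $\tvq^{\,\kappa}$ be the stationary vector when every $\alpha_{ii'}$ is multiplied by $\kappa$. Let $\Upsilon_\kappa$ be exponential with mean $(\kappa+k^*/\mu_\Sigma)/n$. Then
\[
d_W(\kappa\eps\tvq^{\,\kappa},\Upsilon_\kappa\vone)+d_K(\kappa\eps\tvq^{\,\kappa},\Upsilon_\kappa\vone)\le C\omega(\eps),\qquad 0<\eps\le\eps_0 .
\]
Here $k^*$ and $\omega$ belong to the original chain, and $C$ and $\eps_0$ do not depend on $\kappa$.
\end{theorem}

\section{Proof Roadmap}\label{sec:roadmap}

\paragraph{Sampling at cycles.} We observe the queues only when $Z$ enters $0$. The input of the next cycle is then independent of the queues, so no covariance terms arise. The drift of the imbalance involves only averaged rates, which is why \eqref{eq:load} is not needed.

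\paragraph{Comparison with an empty system.} A cycle may contain very many events. A coupling shows that the service it wastes, and the imbalance it creates, are controlled by its effect on an empty system. This produces the variable $N$.

\paragraph{Localized SSC.} The total queue length lies near any given level with probability $O(\eps)$. We show that the imbalance carries correspondingly little mass there, using a rational Lyapunov function. Applied at level zero, this replaces H\"older's inequality. Applied at other levels, it gives the Kolmogorov bound.

\section{The System at Regeneration Times}\label{sec:cycles}

\subsection{Dynamics over one cycle}

Run a Poisson clock of rate $\Lambda=\lambda_{\max}+n\mu_{\max}$, independent of $Z$. Each tick independently receives a uniform mark in $[0,\Lambda)$ and a uniform ordering of the servers. When $Z=i$, a tick is an arrival if its mark lies in $[0,\lambda_i^{(\eps)})$, and the job joins the first shortest queue in the ordering. The tick is a potential service at $j$ if its mark lies in $\lambda_{\max}+(j-1)\mu_{\max}+[0,\mu_{ij})$. A potential service at an empty queue is \emph{unused}. This construction couples all initial states and all values of $\eps$.

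In one cycle, let $\nu$ be the number of ticks, $A$ the number of arrivals, and $S_j$ the number of potential services at $j$. Put $X=A-\sum_jS_j$, and let $X_0$ be its value at $\eps=0$. Let $J\le\nu$ count the ticks that are arrivals for exactly one of the parameters $\eps$ and $0$, so that $|X-X_0|\le J$. Given $Z$, the counts $A,S_1,\dots,S_n$ are independent Poisson variables. With $a=\mu_\Sigma\E\tau$, the cycle formula $\E\int_0^\tau f(Z(t))\,dt=\pi(f)\E\tau$ therefore gives
\begin{equation}\label{eq:moments}
\E X=-a\eps,\qquad \E X_0^2=\E\xi^2+2a,\qquad \E[J\mid\nu]\le (K/\Lambda)\,\eps\nu .
\end{equation}
Thus $\E X_0^2=2am$ when it is finite. Since $\E\nu=\Lambda\E\tau<\infty$,
\[
\beta(x):=\E[\nu\min\{1,\nu/x\}]\to0\qquad\text{as }x\to\infty .
\]

Suppose the cycle takes the queue vector from $\vq$ to $\vq'$, with $U$ unused services. Write $Q=\sum_jq_j$ and $D=\|\vq_\perp\|$, and define $Q',D'$ likewise. Then
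\[
Q'=Q+X+U,\qquad |Q'-Q|\le\nu,\qquad |D'-D|\le\nu .
\]
Let $N_\eps$ and $L_\eps$ be the values of $Q'$ and $U$ when $\vq=\vzero$, so that $N_0=N$. Put
\[
\zeta=\zeta_\eps=N_\eps+L_\eps=2N_\eps-X,\qquad\text{so that}\qquad |X|\le\zeta\le\nu .
\]
The variables $\nu,X,J,N_\eps,\zeta$ do not depend on $\vq$. The next two lemmas are proved in Appendix~\ref{app:cycle}. We write $\E_{\vq}$ for expectation given the initial vector.

\begin{lemma}\label{lem:path}
For every $\vq$ we have $Q'\ge N_\eps$, $U\le\zeta$, $D'\le D+\zeta$ and $|N_\eps-N|\le J$. If $U>0$, then
\begin{equation}\label{eq:bdry}
Q\le n(D+\zeta),\qquad\text{and}\qquad |y|\le(n+1)(D+\zeta)\ \text{ for all }y\in[Q+X,Q'] .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:drift}
There are $\gamma,B>0$ such that, for $0<\eps\le\eps_0$,
\[
\E_{\vq}[D'-D]\le-\gamma\qquad\text{whenever }D\ge B .
\]
The chain $\vq\mapsto\vq'$ reaches $\vzero$ from every state in finite mean time, so it has a unique stationary law. If $\E\tau^2<\infty$, then under this law $\E D\le C$ and $\E Q\le C/\eps$.
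\end{lemma}

From now on, unless we condition on it, $\vq$ has this stationary law and is independent of the cycle. We use two standard facts about a stationary chain.
\begin{enumerate}
\item[(D1)] If $F,f,g\ge0$ are finite and $\E_{\vq}F(\vq')-F(\vq)\le g(\vq)-f(\vq)$ for all $\vq$, then $\E f\le\E g$ \cite[Theorem 14.3.7]{MT}.
\item[(D2)] If $F(\vq')-F(\vq)$ is integrable, its mean is zero. (Truncate $F$ and use dominated convergence.)
\end{enumerate}
By (D2), $\E U=a\eps$.

By regeneration \cite[Chapter VI]{Asm}, the continuous-time system has a unique stationary law, given by $\E F(\tvq)=\E\int_0^\tau F(\vq(t))\,dt/\E\tau$ with $\vq(0)=\vq$. In other words, $\tvq$ is the state at a uniform time in a length-biased cycle started from $\vq$. Let $\nu^*$ be the number of ticks in that cycle. It is finite, independent of $\vq$, and its law does not depend on $\eps$. We have
\begin{equation}\label{eq:couple}
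\|\tvq_\perp\|\le\Big\|\tvq-\frac Qn\vone\Big\|\le D+\nu^*,\qquad \E\nu^*=\frac{\Lambda\E\tau^2}{\E\tau}.
\end{equation}

\subsection{State Space Collapse}

\begin{proposition}\label{prop:ssc}
The variables $D$, $0<\eps\le\eps_0$, are tight. If condition (b) of Theorem~\ref{thm:limit} holds, then for every $\theta\in(0,1]$,
\[
\Pb(D>\theta/\eps)=o(\eps),\qquad \E(\zeta-\theta/\eps)^+=o(\eps).
\]
\end{proposition}

\begin{proof}
Fix $x\ge B$. Let $\phi$ vanish on $[0,2x]$, with $\phi'$ rising linearly from $0$ to $1$ on $[2x,4x]$ and equal to $1$ afterwards. If $D\le x$, Lemma~\ref{lem:path} gives $\phi(D')-\phi(D)\le(\zeta-x)^+$. If $D>x$, we use
\[
\phi(D')-\phi(D)\le\phi'(D)(D'-D)+\nu\min\{1,\nu/x\}.
\]
Lemma~\ref{lem:drift} and (D1) yield
\begin{equation}\label{eq:tail}
\gamma\,\Pb(D>4x)\le\beta(x)\Pb(D>x)+\E(\zeta-x)^+ .
\end{equation}
Since $\zeta\le\nu$, the right side is at most $2\beta(x)$. This proves tightness.

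Assume (b). Then $\zeta_0=2N-X_0$ has tail $o(x^{-2})$, so $x\E(\zeta_0-x)^+\to0$. Since $\zeta\le\min\{\nu,\zeta_0+3J\}$, we have $(\zeta-x)^+\le(\zeta_0-x)^++3J\ind{\nu>x}$. Taking suprema over $0<\eps\le\min\{\eps_0,1/x\}$, define
\[
\delta(x)=\sup_\eps x\,\E(\zeta-x)^+,\qquad p(x)=\sup_\eps x\,\Pb(D>x).
\]
By \eqref{eq:moments}, $\delta(x)\le x\E(\zeta_0-x)^++C\E[\nu\ind{\nu>x}]\to0$. For large $x$ we have $\beta(x)\le\gamma/8$, and \eqref{eq:tail} gives
\[
p(4x)\le\tfrac12p(x)+4\delta(x)/\gamma .
\]
As $p(x)\le x$, iteration shows that $p$ is bounded, and then that $p(x)\to0$. Take $x=\theta/\eps$.
\end{proof}

\section{The Heavy-Traffic Limit}\label{sec:limit}

The effect of unused service on a test function $f$ is the boundary term
\[
\cB_f=f(\eps Q')-f(\eps Q+\eps X).
\]
Whenever (D2) applies, in particular for bounded $f$,
\begin{equation}\label{eq:bar}
\E\cB_f=-\E[f(\eps Q+\eps X)-f(\eps Q)].
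\end{equation}
We first expand the right side. This needs care, because $\E X^2$ may be infinite for every $\eps>0$.

\begin{lemma}\label{lem:expand}
Suppose $\E\xi^2<\infty$, and let $f:\bR\to\mathbb C$ be bounded with three bounded derivatives. Then
\[
\eps^{-2}\E\cB_f=a\,\E[f'(\eps Q)-mf''(\eps Q)]+o(1).
\]
\end{lemma}

\begin{proof}
Put $T_y(x)=f(y+x)-f(y)-xf'(y)$, so that $|T_y'(x)|\le C\min\{1,|x|\}$. By \eqref{eq:moments} and dominated convergence, uniformly in $y$,
\begin{align*}
\E|T_y(\eps X)-T_y(\eps X_0)|&\le C\eps\,\E[J\min\{1,\eps\nu\}]\le C\eps^2\beta(1/\eps)=o(\eps^2),\\
|\E T_y(\eps X_0)-\eps^2amf''(y)|&\le C\eps^2\,\E[X_0^2\min\{1,\eps|X_0|\}]=o(\eps^2).
\end{align*}
Insert these estimates and $\E X=-a\eps$ in \eqref{eq:bar}, using that $Q$ is independent of the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By \eqref{eq:couple} and Proposition~\ref{prop:ssc}, $\tvq_\perp$ is tight and $\eps\tvq-(\eps Q/n)\vone\to0$ in probability. It therefore suffices to study $\eps Q$. Clearly (c) implies (a).

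\emph{(b) implies (c).} Let $f(y)=e^{\mathrm isy}$ with real $s\ne0$. By \eqref{eq:bdry},
\[
|\cB_f-\mathrm is\eps U|\le C\eps\,U\min\{1,\eps(D+\zeta)\}.
\]
Fix $\theta\in(0,1]$. Since $U\le\zeta$ and $\zeta$ is independent of $D$,
\[
\E[U\min\{1,\eps(D+\zeta)\}]\le3\theta\,\E U+\E\zeta\;\Pb(D>\theta/\eps)+\E[\zeta\ind{\zeta>2\theta/\eps}].
\]
The last term is at most $2\E(\zeta-\theta/\eps)^+$. By Proposition~\ref{prop:ssc}, the right side is $3\theta a\eps+o(\eps)$. As $\theta$ is arbitrary, $\eps^{-2}\E\cB_f\to\mathrm isa$. Lemma~\ref{lem:expand} now gives
\[
\E e^{\mathrm is\eps Q}\to\frac{\mathrm is}{\mathrm is+ms^2}=\frac1{1-\mathrm ims}.
\]
This is the characteristic function of the exponential law with mean $m$.

\emph{(a) implies (b).} At first we assume only that $\eps Q$ is tight as $\eps\downarrow0$. Choose $s>0$ such that $|\E e^{\mathrm is\eps Q}|\ge1/2$ for small $\eps$. For $f(y)=e^{\mathrm isy}$, equation \eqref{eq:bar} gives
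\[
\tfrac12\E[1-\cos(s\eps X)]\le|\E e^{\mathrm is\eps Q}|\,|1-\E e^{\mathrm is\eps X}|=|\E\cB_f|\le s\eps\,\E U=sa\eps^2 .
\]
Since $\Pb(X\ne X_0)\le\E J\to0$, Fatou's lemma gives $\E X_0^2<\infty$. Hence $\E\xi^2<\infty$.

Next fix a smooth nondecreasing $\chi$ that equals $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. Take any $z\ge1$ so large that $\Pb(\eps Q\le z)\ge1/2$ for small $\eps$, and put $f(y)=\chi(y/z)$. Then $\cB_f\ge0$. Since $Q'\ge N-J$, we have $\cB_f=1$ on the event
\[
\{\eps Q\le z\}\cap\{\eps N>4z,\ \eps X_0\le z/2,\ \eps J\le z/2\}.
\]
Now $\Pb(\eps X_0>z/2)=o(\eps^2)$ because $\E X_0^2<\infty$. Also, by \eqref{eq:moments},
\[
\Pb(\eps J>z/2)\le2\eps\,\E[J\ind{\nu>z/(2\eps)}]=o(\eps^2).
\]
By independence, $\E\cB_f\ge\frac12\Pb(N>4z/\eps)-o(\eps^2)$. On the other hand, $|f'(y)-mf''(y)|\le Cz^{-1}\ind{y\ge z}$ with $C$ independent of $z$. Lemma~\ref{lem:expand}, with $x=4z/\eps$, gives
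\begin{equation}\label{eq:nec}
\limsup_{x\to\infty}x^2\,\Pb(N>x)\le Cz\limsup_{\eps\downarrow0}\Pb(\eps Q\ge z).
\end{equation}
Under (a), $\eps Q\Longrightarrow Y$ with $\E Y<\infty$. The right side is then at most $Cz\Pb(Y\ge z)$, which tends to $0$ as $z\to\infty$.
\end{proof}

\section{Rate of Convergence}\label{sec:rate}

In this section $\E\tau^2<\infty$. We write $v=1+\nu$ and $\omega=\omega(\eps)$. Note that $\omega\ge\eps\,\omega(1)$, so $\eps\le C\omega$. For some $c_0>0$ and all small $\eps$,
\begin{equation}\label{eq:inputs}
\E v^2+\E\nu^*\le C,\qquad \E[v^2\min\{1,\eps v\}]\le C\omega,\qquad |\E X^2-2am|\le C\eps,\qquad \E X^-\ge2c_0 .
\end{equation}
The first two bounds follow from \eqref{eq:couple} and the Poisson moment bounds $\E[v^p\mid\tau]\le C(1+\tau)^p$ for $p=2,3$. The third follows from $|X^2-X_0^2|\le2\nu J$ and \eqref{eq:moments}. For the last, $X\to X_0$ in $L^1$, and $X_0$ has mean zero and positive variance.

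\subsection{Localized State Space Collapse}

\begin{lemma}\label{lem:conc}
For every interval $I$ of length $|I|$ we have $\Pb(Q\in I)\le C\eps(1+|I|)$. Consequently, for all $y\in\bR$ and $u\ge1$,
\[
\E\min\{1,u^2/(Q-y)^2\}\le C\min\{1,\eps u\}.
\]
\end{lemma}

\begin{proof}
For every $y$,
\[
(y-Q')^+-(y-Q)^+\ge-U-X\ind{Q<y}+(X^--c_0)\ind{y\le Q\le y+c_0}.
\]
The left side has mean zero by (D2). Since $X$ is independent of $Q$ and $\E X\le0$, we obtain $c_0\Pb(y\le Q\le y+c_0)\le a\eps$. This proves the first claim. For the second, sum over the events $lu\le|Q-y|<(l+1)u$, $l\ge0$.
\end{proof}

The next proposition is the main step towards the optimal rate.

\begin{proposition}\label{prop:local}
We have $\E[U(D+v)]\le C\omega$. Moreover, uniformly in $y\ge0$,
\begin{equation}\label{eq:local}
\E\left[\frac{D^3}{1+D^2+(Q-y)^2}\right]\le C\omega .
\end{equation}
\end{proposition}

\begin{proof}
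For $d\ge0$ and $x\in\bR$ define
\[
\sigma=1+d^2+x^2,\qquad r=d^2/\sigma,\qquad H=d^4/\sigma .
\]
Then $\partial_dH=(4-2r)dr$ lies in $[2dr,4dr]$, and $\partial_xH=-2xd^4/\sigma^2$ has absolute value at most $dr$. All second derivatives of $H$ are at most $Cr$ in absolute value.

We expand $H$ from $(D,x)$ to $(D',x')$, where $x=Q-y$ and $x'=Q'-y$. From here on, $\sigma$, $r$ and the derivatives are evaluated at $(D,x)$. The value $\bar r$ of $r$ at any point of the segment satisfies
\[
\bar r\le8r+16\min\{1,v^2/x^2\}.
\]
To see this, note that each coordinate moves by at most $v$. If $\sqrt\sigma\ge4v$, then $\sqrt\sigma$ decreases by at most half along the segment, so $\bar r\le8(D^2+v^2)/\sigma$. Otherwise $|x|<4v$, and the right side is at least $1$.

Put $b(x)=\E[v^2\min\{1,v^2/x^2\}]$. Taylor's formula gives
\[
\E_{\vq}H(D',x')-H(D,x)\le\partial_dH\;\E_{\vq}[D'-D]+\partial_xH\,(\E_{\vq}U-a\eps)+Cr+Cb(x).
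\]
We bound the terms as follows.
\begin{itemize}
\item By Lemma~\ref{lem:drift}, the first term is at most $-2\gamma Dr+Cr$. The $Cr$ covers the case $D<B$.
\item For $\eps\le\gamma/(2a)$, we have $a\eps|\partial_xH|\le\gamma Dr/2$.
\item If $y=0$ then $\partial_xH\le0$. In all cases $\partial_xH\le D$.
\item For any constant $C_1$, we have $C_1r\le\gamma Dr/2+Cb(x)$. This is clear if $D\ge2C_1/\gamma$. Otherwise $r\le C/(1+x^2)\le Cb(x)$.
\end{itemize}
So the drift is at most $-\gamma Dr+Cb(x)+\ind{y>0}D\,\E_{\vq}U$. By Lemma~\ref{lem:conc} and \eqref{eq:inputs}, $\E b(Q-y)\le C\omega$. Hence (D1) gives
\begin{equation}\label{eq:local0}
\gamma\,\E\left[\frac{D^3}{1+D^2+(Q-y)^2}\right]\le C\omega+\ind{y>0}\E[UD].
\end{equation}
This proves \eqref{eq:local} for $y=0$.

By Lemma~\ref{lem:path}, $U\le v\ind{Q\le n(D+v)}$. Separating the cases $D\le v$ and $D>v\ge1$, we get
\[
U(D+v)\le2v^2\ind{Q\le2nv}+Cv\,\frac{D^3}{1+D^2+Q^2}.
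\]
Since $v$ is independent of $\vq$, both terms have mean at most $C\omega$. For the first, use Lemma~\ref{lem:conc} and \eqref{eq:inputs}. For the second, use the case $y=0$. Substituting this bound in \eqref{eq:local0} proves \eqref{eq:local} for all $y\ge0$.
\end{proof}

\subsection{Upper Bound}

Let $f'$ be Lipschitz, and let $f''$ be a bounded version of its derivative. Since $\E Q<\infty$ and $\E\nu^2<\infty$, (D2) applies to $f(\eps Q)$. Taylor's formula in \eqref{eq:bar}, together with \eqref{eq:inputs}, gives
\begin{equation}\label{eq:stein}
a\,\E[f'(\eps Q)-mf''(\eps Q)]=\eps^{-2}\E\cB_f+\E\cR_f+O\big(\eps\sup|f''|\big),
\end{equation}
where
\[
\cR_f=X^2\int_0^1(1-t)\big[f''(\eps Q+t\eps X)-f''(\eps Q)\big]\,dt .
\]

\begin{proof}[Proof of Theorem~\ref{thm:rate}(i)]
Let $Y=n\Upsilon$, which is exponential with mean $m$. Let $g:\bR\to\bR$ be either $1$-Lipschitz or the indicator of $(-\infty,z]$. Put $G(y)=\E g(y+Y)$ and $f'=G-G(0)$. Then $f''=(G-g)/m$ is a version of the derivative of $f'$, and
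\[
f'-mf''=g-\E g(Y),\qquad f'(0)=0 .
\]
In both cases $|G-g|\le C$ and $G$ is $C$-Lipschitz, uniformly in $g$. Therefore $|f'(y)|\le C|y|$ and
\[
|f''(y+x)-f''(y)|\le C\min\{1,|x|\}+C\ind{|y-z|\le|x|},
\]
where the indicator is absent for Lipschitz $g$.

Conditioning on the cycle and using Lemma~\ref{lem:conc}, we get $\E|\cR_f|\le C\E[v^2\min\{1,\eps v\}]\le C\omega$. By \eqref{eq:bdry} and Proposition~\ref{prop:local}, $\eps^{-2}\E|\cB_f|\le C\E[U(D+v)]\le C\omega$. So \eqref{eq:stein} gives
\[
d_W(\eps Q,Y)+d_K(\eps Q,Y)\le C\omega .
\]

It remains to pass to the vector. For $d_W$, \eqref{eq:couple} and Lemma~\ref{lem:drift} show that this costs at most $\eps\,\E[D+\nu^*]\le C\eps$.

For $d_K$, it suffices to consider $\vz\in\bR_+^n$. Put $y=n\min_jz_j/\eps$, so that $\{\Upsilon\vone\le\vz\}=\{Y\le\eps y\}$. By \eqref{eq:couple}, the events $\{\eps\tvq\le\vz\}$ and $\{Q\le y\}$ differ only if $|Q-y|\le n(D+\nu^*)$. This has probability at most
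\[
\Pb\big(|Q-y|\le2n(1+\nu^*)\big)+\Pb\big(D\ge1,\ |Q-y|\le2nD\big).
\]
The first term is at most $C\eps$, by independence and Lemma~\ref{lem:conc}. On the second event, the integrand in \eqref{eq:local} is at least $1/(2+4n^2)$. So the second term is at most $C\omega$.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii)]
The variable $\eps\tq_1$ lies in $\eps\mathbb Z$, so $d_W\ge\E\,\mathrm{dist}(\Upsilon,\eps\mathbb Z)\ge c\eps$. The distribution function of $\eps\tvq$ takes the same value at $\vzero$ and at $(\eps/2)\vone$. So $d_K\ge\frac12\Pb(\Upsilon\le\eps/2)\ge c\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(iii)]
Service occurs only during the exponential holding time at $0$. Hence $S=\sum_jS_j$ has a finite third moment, which does not depend on $\eps$, and $X^-\le S$.

Let $f$ be the $C^2$ function that vanishes on $(-\infty,0]$ and has $f''(y)=1-e^{-y}$ for $y\ge0$. Then $g=f'-mf''$ is Lipschitz, and integration by parts gives $\E g(Y)=0$. Since $f$ is nondecreasing, $\cB_f\ge0$. With $\psi(x)=x^2\min\{1,\eps x\}$ for $x\ge0$, we also have
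\[
\cR_f\ge c\,e^{-\eps Q}\psi(X^+)-\eps S^3 .
\]
By Jensen's inequality and Lemma~\ref{lem:drift}, $\E e^{-\eps Q}\ge c$. So \eqref{eq:stein} gives $\E g(\eps Q)\ge c\,\E\psi(X^+)-C\eps$.

The function $\psi$ is increasing and $\psi(2x)\le8\psi(x)$. Thus $\psi(A)\le8\psi(X^+)+8\eps S^3$. Given $\tau$, the variable $A$ is Poisson with mean $(1-\eps)n\pi_0\tau$. By Chebyshev's inequality, there is a constant $t_0$ with $\Pb(A\ge c\tau\mid\tau)\ge1/2$ when $\tau\ge t_0$. Therefore
\[
\E\psi(A)\ge c\,\E[\psi(\tau)\ind{\tau\ge t_0}]\ge c\omega-C\eps .
\]
Combining these bounds with \eqref{eq:couple} gives $d_W(\eps\tvq,\Upsilon\vone)\ge c\omega-C\eps$. By (ii), $\eps$ is at most a constant times this distance, and the claim follows.
\end{proof}

\subsection{Slow Modulation}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
By a change of time, we may keep $Z$ fixed and divide all arrival and service rates by $\kappa$. Now multiply all queue lengths and all counts ($\nu,\nu^*,A,S_j,X,U,J,\zeta$) by $\kappa$, and put $v=1+\nu$ in these units.

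The pathwise inequalities in Lemma~\ref{lem:path}, in \eqref{eq:couple} and in the proof of Lemma~\ref{lem:drift} are homogeneous, so they are unchanged. So are the means of $A,S_j,X,U,\nu^*$ and the bound on $\E[J\mid\nu]$. The variance becomes $\E X_0^2=\E\xi^2+2a\kappa$. Thus $m$ becomes $\kappa+k^*/\mu_\Sigma$, which stays in a compact subset of $(0,\infty)$.

The bounds $\E[v^p\mid\tau]\le C(1+\tau)^p$, $p\le3$, are uniform in $\kappa$. Hence $\beta(x)\le C/x$, and the constants in Lemma~\ref{lem:drift} and in the first three bounds of \eqref{eq:inputs} are uniform. For the last bound, Jensen's inequality given $Z$ yields $\E X^-\ge\E\xi^+-K\eps\,\E\tau$. Here $\E\xi^+>0$, because $\E\xi=0$ and $k^*>0$.

The proofs of Lemma~\ref{lem:conc}, Proposition~\ref{prop:local} and Theorem~\ref{thm:rate}(i) use only these facts, and do not use that queue lengths are integers. They therefore hold with constants independent of $\kappa$.
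\end{proof}

\section{Two Examples}\label{sec:examples}

In both examples $n=2$, $\lambda^{(\eps)}=(1-\eps)\lambda^{(0)}$, and $Z$ leaves every state at rate $1$. In state $0$, the rates $(\lambda_i^{(0)},\mu_{i1},\mu_{i2})$ are $(2,1,1)$. On leaving $0$, the chain draws a positive integer $R$ with finite mean. It then runs through a path of states determined by $R$ and returns to $0$.

\subsection{State space collapse without resource pooling}

Let $\Pb(R>x)\sim x^{-3/2}$. The path has $R$ states with rates $(1,0,0)$, followed by $R$ states with rates $(0,1,0)$. Then $\E\xi=0$ and $\E\xi^2=2\E R<\infty$. At $\eps=0$, let $\widehat A$ count the arrivals in the first half of the path, and $\widehat S$ the potential services in the second half. Each is a sum of $R$ independent geometric variables with mean $1$ and variance $2$.

Consider first one pooled server with rate $\mu_{i\Sigma}$. Its variable $N$ is at most $|\widehat A-\widehat S|$ plus the number of arrivals in state $0$. Since $\E(\widehat A-\widehat S)^2=4\E R$, we have $\E N^2<\infty$. By Theorem~\ref{thm:limit}, the pooled queue has an exponential limit.

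Under JSQ, queue $2$ holds at least $\lfloor\widehat A/2\rfloor$ jobs after the first half, and serves none of them in the second. So $\Pb(N>x)\ge cx^{-3/2}$ for large $x$. Since \eqref{eq:nec} required only tightness, $\eps\tvq$ is not tight, although $\tvq_\perp$ is.

\subsection{Arbitrarily slow convergence}

Let the path have $R$ states with rates $(2,2,0)$. The total arrival and service rates are constant. So all three Poisson equations in \cite{HG} have the solution zero, and Corollary~\ref{cor:suff} gives the limit with $\E\Upsilon=1/2$.

Run the system from empty with the rates of the path forever. Queue $2$ never decreases, and it tends to infinity because arbitrarily long runs of arrivals occur. So there is a time $t_\eps$, not depending on the law of $R$, at which queue $2$ exceeds $\eps^{-2}$ with probability at least $1/2$. By monotonicity in the initial state (Appendix~\ref{app:cycle}), the cycle formula and Jensen's inequality,
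\[
d_K(\eps\tvq,\Upsilon\vone)\ge\Pb(\tq_2>\eps^{-2})-e^{-2/\eps}\ge\frac{\E(R-t_\eps)^+}{2(1+\E R)}-e^{-2/\eps}.
\]
For integrable $R$, the function $\E(R-t)^+$ can tend to zero arbitrarily slowly. Hence, along $\eps=1/l$, the distance can decay more slowly than any prescribed null sequence.

\section{Conclusion}\label{sec:conclusion}

JSQ balances the queues under every positive recurrent modulating chain. The exponential limit depends only on the variance of the net input of a cycle and on the backlog that one cycle can create. For chains with $\E\tau^2<\infty$, the worst-case Wasserstein error has exact order $\omega(\eps)$. We have not determined the exact Kolmogorov order when $\E\tau^3=\infty$. Our bounds give no rate when $\E\tau^2=\infty$, where the estimate of \cite{HG} can still apply under \eqref{eq:load}. The dependence of the constants on $n$ is also left open.

\appendix

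\section{Proofs of the One-Cycle Lemmas}\label{app:cycle}

The first proof uses a standard monotone coupling; see \cite{LM} for its use in the supermarket model.

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Drive two copies $\vq(t)$ and $\vp(t)$ by the same ticks, and put $\vd=\vq-\vp$.

Suppose an arrival joins queue $j$ in $\vq$ and queue $l\ne j$ in $\vp$. Then $q_j\le q_l$ and $p_l\le p_j$. One of these inequalities is strict, because both copies break ties in the same order. So $d_j<d_l$, and the arrival moves one unit from $d_l$ to $d_j$. This does not increase $\|\vd\|_1$ or $\|\vd_\perp\|$, and does not decrease $\min_jd_j$.

A potential service at $j$ changes $\vd$ only if exactly one of $q_j,p_j$ is zero. It then moves $d_j$ one unit towards $0$.

Thus the property $\vd\ge\vzero$ is preserved, and $\|\vd\|_1$ does not increase. If the copies have parameters $\eps$ and $0$, each unshared arrival raises $\|\vd\|_1$ by at most one. This gives $|N_\eps-N|\le J$.

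Now give both copies parameter $\eps$, and let $\vp(0)=\vzero$. Since $\vd\ge\vzero$, we have $Q'\ge N_\eps$, and each service unused by $\vq$ is unused by $\vp$. So $U\le L_\eps\le\zeta$. Apart from arrivals, $\vd$ changes only at the $L_\eps$ services unused by $\vp$, and by at most one unit each time. Therefore
\[
D'\le\|\vd_\perp(\tau)\|+\|\vp(\tau)\|\le D+L_\eps+N_\eps=D+\zeta .
\]

Let $q_{\min}$ be the smallest initial queue length. Just before each service unused by $\vp$, we have $\min_jd_j\ge q_{\min}-L_\eps+1$. Hence $U=0$ if $q_{\min}\ge L_\eps$. If $U>0$, it follows that $Q\le n(q_{\min}+D)\le n(\zeta+D)$. Finally $Q+X\ge-\zeta$ and $Q'\le Q+X+L_\eps\le Q+\zeta$. This proves \eqref{eq:bdry}.
\end{proof}

The second proof adapts the drift computation of \cite{ES} to a cycle that may have only a first moment.

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Let $(\vw,\vw')$ be either $(\vq,\vq')$ or $(\vq_\perp,\vq'_\perp)$, and put $w_{\min}=\min_jw_j$. During the cycle, an arrival can join queue $j$ only if $w_j\le w_{\min}+\nu$. A service at $j$ can be unused only if $w_j\le q_j\le\nu$. Hence
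\[
\langle\vw,\vq'-\vq\rangle\le\Gamma+\nu^2,\qquad\text{where}\quad\Gamma=Aw_{\min}-\sum_jS_jw_j ,
\]
and so
\begin{equation}\label{eq:quad}
\|\vw'\|^2-\|\vw\|^2\le2\Gamma+3\nu^2 .
\end{equation}
For $\vw\ne\vzero$, the increment $\|\vw'\|-\|\vw\|$ is at most $(\|\vw'\|^2-\|\vw\|^2)/(2\|\vw\|)$. It is also at most $\nu$, and $|\Gamma|\le\nu\|\vw\|$. Thus it is at most $\Gamma/\|\vw\|+2\nu\min\{1,\nu/\|\vw\|\}$, and
\begin{equation}\label{eq:norm}
\E_{\vq}\|\vw'\|-\|\vw\|\le\frac{\E_{\vq}\Gamma}{\|\vw\|}+2\beta(\|\vw\|),\qquad
\E_{\vq}\Gamma=\E\tau\Big[(1-\eps)\mu_\Sigma w_{\min}-\sum_j\mu_jw_j\Big].
\end{equation}

For $\vw=\vq_\perp$, we have $\sum_j(q_j-q_{\min})\ge D$ and $|w_{\min}|\le D$. So
\[
\E_{\vq}\Gamma=-\E\tau\Big[\sum_j\mu_j(q_j-q_{\min})-\eps\mu_\Sigma|w_{\min}|\Big]\le-2\gamma D,
\]
where $\gamma=\mu_{\min}\E\tau/4$ and $\eps\le\mu_{\min}/(2\mu_\Sigma)$. Choosing $B$ with $2\beta(B)\le\gamma$ proves the drift bound.

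For $\vw=\vq$, we have $\E_{\vq}\Gamma\le-\eps\,\E\tau\sum_j\mu_jq_j\le-4\gamma\eps\|\vq\|$. By \eqref{eq:norm}, the drift of $\|\vq\|$ is at most $-\gamma\eps$ outside a finite set, and it is at most $\E\nu$ everywhere. The state $\vzero$ is accessible from every state. Indeed, for each $j$, with positive probability a cycle has no arrival and at least one potential service at $j$. Foster's criterion gives the recurrence claim.

If $\E\tau^2<\infty$, then \eqref{eq:quad} and (D1) give $4\gamma\,\E D\le3\E\nu^2$ and $8\gamma\eps\,\E\|\vq\|\le3\E\nu^2$.
\end{proof}

\section{Sufficient Conditions and the Poisson Equation}\label{app:poisson}

\begin{proof}[Proof of Corollary~\ref{cor:suff}(i)]
Take $\eps=0$. Let $X(t)$ be the number of arrivals minus the number of potential services up to time $t$, and put $M=\sup_{t\le\tau}|X(t)|$. Given $Z$, the process $X(t)+\xi(t)$ is a martingale. Doob's inequality gives $\E\sup_{t\le\tau}|X(t)+\xi(t)|^2\le8a$. So the hypothesis implies $x^2\Pb(M>x)\to0$.

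For a fixed realization of the cycle, start every queue with $b=2M+n$ jobs. Until the first unused service, the total is $nb+X(t)$. The maximum queue length grows only when all queues are equal, so it stays at most $b+M/n+1$. The shortest queue then has at least
\[
nb-M-(n-1)(b+M/n+1)\ge1
\]
jobs. Thus no service is unused. By Lemma~\ref{lem:path}, $N\le nb+M=(2n+1)M+n^2$, and condition (b) follows.
\end{proof}

The maximal inequality in the next proof is a continuous-time version of an argument of Dedecker and Rio \cite{DR}. We write $\E_i$ and $\E_\pi$ when $Z$ starts from $i$ or from $\pi$.

\begin{proof}[Proof of Corollary~\ref{cor:suff}(ii)]
Put $V=V_h-V_h(0)$. Since the jump rates are bounded and $\pi(|V|)<\infty$, the process $V(Z(t))+\xi(t)$ is a martingale in stationarity, and hence from every initial state. Optional stopping gives
\[
V(i)=\E_i\xi(t\wedge\tau)+\E_i[V(Z(t))\ind{\tau>t}].
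\]
The last term is at most $\pi_i^{-1}\E_\pi[|V(Z(t))|\ind{\tau>t}]$ in absolute value, which tends to $0$ by uniform integrability. So $V(i)=\E_i\xi(\tau)$. By the Markov property, on $\{s<\tau\}$ the conditional mean of $\xi-\xi(s)$ given the past is $V(Z(s))$.

Let $T=t\wedge\tau$. Taking expectations in the identity
\[
\xi(T)^2+2\xi(T)(\xi-\xi(T))=2\int_0^Th(Z(s))(\xi-\xi(s))\,ds
\]
gives
\[
\E\xi(T)^2+2\E[\xi(t)V(Z(t))\ind{\tau>t}]=2\E\int_0^T(hV)(Z(s))\,ds .
\]
The second term is at most $Ct\,u(t)$ in absolute value, where $u(t)=\E[|V(Z(t))|\ind{\tau>t}]$. Since $\int_0^\infty u(t)\,dt=\pi(|V|)\E\tau<\infty$, we have $t_lu(t_l)\to0$ along some sequence $t_l\to\infty$. Hence
\begin{equation}\label{eq:var}
\E\xi(t_l\wedge\tau)^2\to2\pi(hV)\E\tau ,
\end{equation}
and Fatou's lemma gives $\E\xi^2<\infty$.

The running maximum $\bar\xi(t)=\max_{s\le t}\xi(s)$ is adapted and Lipschitz, and increases only where $\bar\xi(s)=\xi(s)$. Thus
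\[
\tfrac12\bar\xi(T)^2=\bar\xi(T)\,\xi-\int_0^T(\xi-\xi(s))\,\bar\xi'(s)\,ds .
\]
Take expectations and use $\bar\xi(T)\xi\le\frac14\bar\xi(T)^2+\xi^2$. This gives
\[
\tfrac14\E\bar\xi(T)^2\le\E\xi^2+\sup_i|h(i)|\;\pi(|V|)\,\E\tau .
\]
The same holds with $-h$ in place of $h$. So $\E\sup_{t\le\tau}\xi(t)^2<\infty$, and part (i) applies. Dominated convergence in \eqref{eq:var} gives $k^*=\pi(hV)$, which equals $\pi(hV_h)$ because $\pi(h)=0$.
\end{proof}

The Poisson equation for $\ind{i=0}$ has the standard solution $W(0)=0$ and $W(i)=-\pi_0\E_i\tau$ for $i\ne0$.

\begin{lemma}\label{lem:equiv}
For $\eta>0$, we have $\E\tau^{2+\eta}<\infty$ if and only if $\pi(|W|^{1+\eta})<\infty$.
\end{lemma}

\begin{proof}
Put $w(i)=\E_i\tau$ and $I=\E\int_0^\tau w(Z(s))^{1+\eta}ds=\pi(w^{1+\eta})\E\tau$. The second condition says that $I<\infty$. By the Markov property and Jensen's inequality, $I\le\E\int_0^\tau(\tau-s)^{1+\eta}ds\le\E\tau^{2+\eta}$.

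Conversely, for $T=t\wedge\tau$, the Markov property and H\"older's inequality give
\[
\frac{\E T^{2+\eta}}{(2+\eta)(1+\eta)}=\E\int_0^Ts^\eta(T-s)\,ds\le\E\int_0^Ts^\eta w(Z(s))\,ds\le\big(\E T^{2+\eta}\big)^{\frac\eta{1+\eta}}I^{\frac1{1+\eta}} .
\]
So $\E T^{2+\eta}\le CI$. Let $t\to\infty$.
\end{proof}

\end{document}
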